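\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medbreak\noindent{\it #1}\par\nobreak\smallskip}

\title{Conservation laws of all orders for generalized\\
Korteweg--de Vries and nonlinear wave-speed equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anco and Bluman classified the conservation laws of a generalized
Korteweg--de Vries equation up to second order, and those of the wave equation
$u_{tt}=c(u)(c(u)u_x)_x$ up to first order. Both order restrictions are removed
here, for larger classes of equations. All local conservation laws of
$u_t+f(u)u_x+P(D_x)u=0$ are found for every smooth non-constant $f$ and every odd
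polynomial $P$ of degree at least three. All local conservation laws of
$u_{tt}=c(u)(c(u)u_x)_x+g(u)$ are found for every smooth non-constant $c>0$ and
every smooth $g$. Up to elementary changes of variables, the wave equation has a
conservation law of order greater than one only for $c=u^{-2}$,
$g=\alpha u+\beta u^{-3}$. In that case it has a Lax pair, and its conservation
laws are spanned by six of first order and two explicit infinite sequences.
\end{abstract}

\section{Introduction}

The conservation laws of a partial differential equation can be computed up to any
prescribed order by solving a linear determining system for their multipliers
\cite{AB1,AB2,Olver}. Such a computation does not tell whether further
conservation laws occur at a higher order. That question matters in particular
for deciding whether the equation is integrable.

Anco and Bluman \cite{AB1} solved the determining system in three examples. For
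$u_t+u^nu_x+u_{xxx}=0$ they found the multipliers of order at most two. For
$u_{tt}=c(u)(c(u)u_x)_x$ they found the multipliers of order at most one: there are
three in general, and six when $c=c_0(u-u_0)^{-2}$. For $u_{tx}=g(u)$ they found the
interactions that admit a second-order density of a certain form.

For the third example, higher symmetries of any order are covered by the work of
Zhiber and Shabat \cite{ZS}. For equations of Korteweg--de Vries (KdV) type,
polynomial conservation laws were studied in \cite{MGK,KMGZ}, and the integrable
cases of orders three and five are known from the symmetry approach \cite{MSS,MS}.
Sanders and Wang \cite{SW} treat evolution equations of any order, for homogeneous
polynomial equations and symmetries free of $t,x$. The closest complete list is that
of Va\v s\'\i\v cek \cite{V}, for fifth-order dispersion and analytic nonlinearity.
The wave-speed equation is also known as the variational wave equation of liquid
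crystal theory. Its one-way asymptotic limit, the Hunter--Saxton equation, is
integrable \cite{HS,HZ}, but for the equation itself we know of no classification
beyond first order.

In this paper the first two classifications are completed, with no bound on the
order, no analyticity assumption, and arbitrary explicit dependence on $t,x$. In the
KdV case we allow any nonlinearity and dispersion of any odd order. In the wave case
we allow any non-constant speed together with any Klein--Gordon interaction. The
special speed found in \cite{AB1} turns out to be the only one with higher-order
conservation laws, and it has infinitely many.

Several established techniques are used. The KdV proof begins with the formal
symmetry calculation of \cite{MSS}, as does \cite{V}. It ends with the symbolic
calculus of \cite{GD,SW} and a resonance argument in the spirit of Zakharov and
Schulman \cite{ZSch}. The wave proof lowers the order of invariants along a
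characteristic, an idea from the theory of Liouville-type equations \cite{ZS,ZSok}.
Our Lax pair belongs to the family of energy-dependent Schr\"odinger problems of
Antonowicz and Fordy \cite{AF} and Pavlov \cite{Pav}, and the generating series for
its conservation laws is the usual one for that family (see \cite[Sec.~2.2]{Pav}).

Sec.~\ref{kdv} treats the KdV class and Sec.~\ref{wave} the wave class. They can be
read independently.

\section{Conservation law classifications}

We work on the solution space of an equation $G=0$, with total derivatives $D_t,D_x$.
Functions are smooth and depend on finitely many jet coordinates. They are defined
on a \emph{box}, meaning a product of open intervals, one for each coordinate, all but
finitely many equal to $\mathbb R$. The interval for $u$ is denoted by $I$. A box can
be the whole jet space or a small neighbourhood of a point, so densities with
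singularities are included.

We use the following standard facts \cite{AB2,Olver}. Let $\hat E$ denote the Euler
operator in $x$. A conservation law $D_t\Phi^t+D_x\Phi^x=0$ has multiplier
$\La=\hat E_u(\Phi^t)$ for an equation solved for $u_t$, and
$\La=\hat E_{u_t}(\Phi^t)$ for an equation solved for $u_{tt}$. The multiplier vanishes
exactly when the conservation law is locally trivial. Locally, $\La$ is a multiplier
exactly when $\La G$ is a divergence for arbitrary functions $u(t,x)$. The order of a
conservation law means the differential order of its multiplier.

\subsection{Generalized Korteweg--de Vries equations}\label{kdv}

Let $f$ be smooth and non-constant on $I$, let $N\ge3$ be odd, and consider
\begin{equation}\label{gkdv}
G=u_t+f(u)u_x+P(D_x)u=0,\qquad
P(\xi)=\xi^N+b_{N-2}\xi^{N-2}+\dots+b_3\xi^3 ,
\end{equation}
where $P$ is a real odd polynomial. (A linear term in $P$ can be absorbed into $f$.)
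Write
\[
D=D_x,\quad u_j=D^ju,\quad r=N-1,\quad Q(\xi)=P(\xi)/\xi,\quad F'=f .
\]
The coordinates are $t,x,u,u_1,u_2,\dots$. The determining system for multipliers is
\begin{equation}\label{kdet}
D_t\La+fD\La+P(D)\La=0,\qquad L^*=L,
\end{equation}
where $L=\sum_j l_jD^j$ and $l_j=\p\La/\p u_j$.

\begin{theorem}\label{A}
The multipliers of \eqref{gkdv} of order at most $N-1$ are spanned by
\begin{equation}\label{k0}
1,\qquad u,\qquad \mathcal E=Q(D)u+F(u),
\end{equation}
together with
\begin{align}
&tf(u)-x &&\text{if } f''\equiv0,\label{k1}\\
&t\Big(u_{N-1}+\frac{\gamma}{N}(u-u_0)^N\Big)-\frac1N(x-f_0t)(u-u_0)
&&\text{if } P=\xi^N,\ f=f_0+\gamma(u-u_0)^{N-1},\label{k2}
\end{align}
where $f_0,\gamma,u_0$ are constants. There are no other multipliers of any order,
unless $N=3$ and $f'''\equiv0$. In that case a basis is completed by one multiplier of
each order $4,6,8,\dots$.
\end{theorem}

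The densities for \eqref{k0} and \eqref{k1} are $u$, $\frac12u^2$,
$\frac12uQ(D)u+\int F\,du$ and $tF-xu$. The density for \eqref{k2} is
\[
\Phi^t=t\Big(\frac12uu_{N-1}+\frac{\gamma(u-u_0)^{N+1}}{N(N+1)}\Big)
-\frac{(x-f_0t)(u-u_0)^2}{2N}.
\]
For $N=5$, the list in \cite{V} consists of \eqref{k0} and \eqref{k1}. The
non-existence theorem behind that list assumes $b_3\ne0$, while \eqref{k2} requires
$b_3=0$.

\begin{proof}[Proof of Theorem \ref{A}]
Substitution shows that \eqref{k0}--\eqref{k2} satisfy \eqref{kdet}. For the converse,
take the Fr\'echet derivative of the first equation in \eqref{kdet}:
\begin{equation}\label{op}
[P(D),L]+D_t(L)+fD\circ L-L\circ D\circ f+f'D\La=0 .
\end{equation}
Every coefficient of $[P(D),L]$ is a total $x$ derivative. The coefficient of $D^{j+r}$
in it is $NDl_j$ plus a constant linear combination of the $D^kl_i$ with $i>j$, $k\ge1$.
For $j\ge1$, the coefficient of $D^j$ in the other terms of \eqref{op} is
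\begin{equation}\label{rest}
D_tl_j+fDl_j-\sum_{i\ge j}\binom{i+1}{j}l_iD^{i+1-j}f .
\end{equation}
Choose $m\ge r$ with $l_j=0$ for $j>m$, and put $l=l_m$. The coefficients of
$D^{m+r},\dots,D^{m+1}$ show in turn that $l_m,\dots,l_{m-r+1}$ depend only on $t$. The
coefficient of $D^m$ then gives
\begin{equation}\label{sub}
Nl_{m-r}=(m+1)lf-x\dot l+k(t).
\end{equation}

\step{Case (i): order at most $r$}
Take $m=r$. Then
\[
\La=l(t)\mathcal E-\tfrac1N\dot l\,xu+Bu+\phi(t,x),\qquad B=\sum_{j<r}B_j(t)D^j,
\]
and only even $j$ occur because $L^*=L$. If $B$ had order $j\ge2$, the coefficient of
$u_1u_j$ in \eqref{kdet} would be $-(j+1)B_jf'\not\equiv0$. Hence $B=B_0(t)$, and
\eqref{kdet} splits into $\dot l\,(NQ-P')=0$ and
\begin{equation}\label{low}
\dot l\,(NF-uf)-\ddot l\,xu+N\big(\dot B_0u+\phi_t+f\phi_x+P(\p_x)\phi\big)=0 .
\end{equation}

Suppose $\dot l\not\equiv0$. Then $P=\xi^N$, and two $u$ derivatives of \eqref{low} give
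\[
(\dot l\,u-N\phi_x)f''=(N-2)\dot l f' .
\]
It follows that $f=f_0+\gamma(u-u_0)^{N-1}$ and $N\phi_x=u_0\dot l$. (If $u_0\in I$,
smoothness forces the same $\gamma$ on both sides of $u_0$.) Applying $\p_x\p_u$ to
\eqref{low} gives $\ddot l=0$.

In every case we can therefore arrange $l=0$ by subtracting multiples of $\mathcal E$
and, when present, of \eqref{k2}. If $f''\not\equiv0$, \eqref{low} now makes $B_0$ and
$\phi$ constant. If $f=f_0+f_1u$, it gives $\dot B_0=-f_1\phi_x$ and
$\phi_t=-f_0\phi_x$. Then $\phi_x$ is constant, and $\La$ is a combination of $1$, $u$
and \eqref{k1}.

\step{Case (ii): order $m>r$}
Here $m$ is even, since $L^*=L$. For $j=m-r$, the expression \eqref{rest} must be a
total $x$ derivative. Modulo such derivatives it equals $D_tl_j+(j+2)fDl_j$. By
\eqref{sub}, this means that $(N-2)\dot lf-(m+1)lf'P(D)u$ is a total derivative.
Applying $\hat E_u$ yields
\[
(N-2)\dot lf'=(m+1)l\,\big(f''P(D)u-P(D)f'\big).
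\]
The terms free of $u_1,u_2,\dots$ give $\dot l=0$, and the coefficient of $u_1u_{N-1}$
gives $f'''=0$. Thus \emph{the leading coefficient is constant, and $f$ is a polynomial
of degree $d\in\{1,2\}$.}

If $N=3$, an affine change of variables gives the KdV or the modified KdV equation.
These have a polynomial multiplier $u_m+(\text{lower order})$ for every even $m$
\cite{MGK}. Subtracting such multipliers reduces us to case (i), which proves the theorem
for $N=3$. From now on $N\ge5$, and we derive a contradiction.

\step{Reduction to a homogeneous equation}
Take $m>r$ minimal and $l=1$. Then $\p_t\La$ and $\p_x\La$ are multipliers of lower
order, so they belong to case (i) and are polynomials. By \eqref{op}, each $Dl_j$ is
expressed through $f$ and the $l_i$ with $i>j$. Descending induction shows that each $l_j$
is polynomial in $u,u_1,\dots$. Hence $\La$ is a polynomial in all its variables.

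Give $D^ju$, $x$, $t$ the weights $j+r/d$, $-1$, $-N$. The part $\bar\La$ of $\La$ of
highest weight has weight at least $m+r/d$, and it satisfies \eqref{kdet} for
\begin{equation}\label{hom}
u_t+\gamma u^du_x+u_N=0 ,
\end{equation}
where $\gamma\neq0$ is the leading coefficient of $f$. For both \eqref{gkdv} and
\eqref{hom}, the multipliers of case (i) have weight at most $r+r/d$. Therefore
$\p_t\bar\La=\p_x\bar\La=0$, and $\bar\La$ has order greater than $r$. Its leading
coefficient is then constant, so by homogeneity $\bar\La=u_m+(\text{nonlinear terms})$.
Thus \eqref{hom} has a conserved density
\[
T=\int_0^1u\,\bar\La[\lambda u]\,d\lambda=T_2+T_3+\cdots,\qquad T_2=\tfrac12uu_m ,
\]
where $T_k$ is a constant-coefficient form of degree $k$ in $u,u_1,\dots$.

\step{The resonance condition}
Let $\hat T_k(\xi_1,\dots,\xi_k)$ be the coefficient of $e_1\cdots e_k$ in $T_k$ evaluated
on $u=\sum e_i\exp(\xi_ix)$ at $x=0$. The same operation sends a total derivative to a
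multiple of $\sum\xi_i$. Put $\Sigma_n=\sum\xi_i^n$, $\xi_J=\sum_{i\in J}\xi_i$ and
$M=m+1>N$. Conservation of $T$ gives, for complex $\xi_1,\dots,\xi_k$ with sum zero,
\begin{equation}\label{symb}
\Sigma_N\hat T_k+\gamma\,d!\sum_{|J|=d+1}\xi_J\,
\hat T_{k-d}\big(\xi_J,(\xi_i)_{i\notin J}\big)=0,\qquad \hat T_2(\xi,-\xi)=\xi^m .
\end{equation}
For $d=2$, $k=4$ this reads $\Sigma_N\hat T_4=2\gamma\Sigma_M$. For $d=1$, $k=3$ it reads
$\Sigma_N\hat T_3=\gamma\Sigma_M$, and so the equation for $d=1$, $k=4$ becomes
\[
\Sigma_N\hat T_4=\gamma^2\sum_{i<j}(\xi_i+\xi_j)\frac{\Delta^M_{ij}}{\Delta^N_{ij}},
\qquad \Delta^n_{ij}=\xi_i^n+\xi_j^n-(\xi_i+\xi_j)^n .
\]
For odd $n$ and complementary pairs, $\Delta^n_{ij}+\Delta^n_{i'j'}=\Sigma_n$. Grouping
complementary pairs, we obtain in four variables
\begin{equation}\label{res}
C\,\Sigma_M=0\quad\text{whenever}\quad\Sigma_1=\Sigma_N=0 .
\end{equation}
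Here $C=1$ if $d=2$, and $C=\sum_{j=2}^4(\xi_1+\xi_j)/\Delta^N_{1j}$ if $d=1$, provided the
denominators are nonzero.

Now take $(\xi_1,\dots,\xi_4)=(h+1,\,h-1,\,y-h,\,-y-h)$. For odd $n\ge3$,
\[
\Sigma_n=2nh\Big(1-y^{n-1}+\tfrac16(n-1)(n-2)(1-y^{n-3})h^2+O(h^4)\Big).
\]
Let $\zeta=e^{2\pi i/r}$, and note that $\zeta^2\ne1$ because $r\ge4$. By the implicit
function theorem, $\Sigma_N=0$ along an analytic curve
\[
y=\zeta\Big(1+\tfrac16(N-2)(1-\zeta^{-2})h^2+O(h^4)\Big).
\]
If $\Sigma_M$ vanished identically on this curve, we would have $\zeta^{M-1}=1$, and the same
expansion would hold with $M$ in place of $N$. Since $M\ne N$, we conclude that
$\Sigma_M\ne0$ for small $h\ne0$. This contradicts \eqref{res} when $d=2$.

When $d=1$, the reciprocals of the three terms of $C$ tend, as $h\to0$, to
\[
N,\qquad 1+\Big(2\cos\frac\pi r\Big)^r,\qquad 1+(-1)^{r/2}\Big(2\sin\frac\pi r\Big)^r .
\]
For $r=4$ and $r\ge8$ all three limits are positive. For $r=6$ the third is zero. However,
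$\Delta^N_{14}$ is a nonzero binary form and $\xi_4/\xi_1$ is not constant on the curve.
So the third term is finite for small $h\ne0$ and tends to infinity, while the others stay
bounded. In all cases $C\ne0$ for small $h\ne0$, which contradicts \eqref{res}.
\end{proof}

\subsection{Nonlinear wave-speed equations with a Klein--Gordon interaction}\label{wave}

Let $c>0$ and $g$ be smooth on $I$, with $c$ non-constant, and consider
\begin{equation}\label{weq}
G=u_{tt}-c(u)(c(u)u_x)_x-g(u)=0 .
\end{equation}
The case $g=0$ is the equation of \cite{AB1}. Regard \eqref{weq} as a system for $u$ and
$v=u_t$. For a conserved density, the pair $(\hat E_u\Phi^t,\hat E_v\Phi^t)$ solves the
adjoint linearized system and has a self-adjoint Fr\'echet derivative. The pair therefore
equals $(-D_t\La,\La)$, and $\La$ satisfies the symmetry equation
\begin{equation}\label{wsym}
D_t^2\La-c^2D_x^2\La-2cc'u_xD_x\La=Z\La,\qquad Z=2cc'u_{xx}+(cc')'u_x^2+g',
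\end{equation}
and the extra equations
\begin{equation}\label{wextra}
L_v^*=L_v,\qquad L_u+L_u^*+D_t(L_v)=0 .
\end{equation}
Here $L_u,L_v$ are the Fr\'echet derivatives of $\La$ with respect to $u,v$. If $\La$ has
order $n\geq1$, they are operators in $D_x$ of orders at most $n$ and $n-1$. For even $n$,
\eqref{wextra} would make both leading coefficients vanish. Hence \emph{a multiplier of
positive order has odd order.}

Introduce the characteristic derivatives
\[
X=D_t+cD_x,\quad Y=D_t-cD_x,\qquad R_k=X^ku,\quad S_k=Y^ku,\qquad R=R_1,\quad S=S_1 .
\]
Up to lower order terms, $R_k$ and $S_k$ equal
$(\pm2c)^{k-1}(D_x^{k-1}u_t\pm cD_x^ku)$. So $t,x,u,R_k,S_k$ are coordinates on the solution
space, and boxes are taken in these coordinates.

When $c=c_0(u-u_0)^{-2}$, we normalize it to $c=u^{-2}$, $u>0$, by $u\to\pm(u-u_0)$ and a
scaling of $x$. We call \eqref{weq} \emph{exceptional} if it can be normalized in this way to
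\begin{equation}\label{exc}
u_{tt}=u^{-2}(u^{-2}u_x)_x+\alpha u+\beta u^{-3},\qquad \alpha,\beta\in\mathbb R .
\end{equation}

\begin{theorem}\label{B}
If \eqref{weq} is not exceptional, it has no symmetry, and hence no multiplier, of order
greater than one. Its multipliers are spanned by $u_t$ and $u_x$, together with
\begin{align}
&tu_t+xu_x &&\text{if } g=0,\label{w1}\\
&(p-1)tu_t+(p+3)xu_x+2u &&\text{if } c=u^{-2},\ g=\gamma u^p,\ \gamma\ne0,\ p\ne1,-3 .\label{w2}
\end{align}
\end{theorem}

For the exceptional equation \eqref{exc}, put
\[
\ell=-u\,(1/u)_{xx},\qquad m=uu_{tx}-u_tu_x,\qquad A_\pm=\beta+\ell\pm m,\qquad
V=\beta+\kappa m+\kappa^2\ell ,
\]
where $\kappa=\pm(1-\eps)^{1/2}$ and $\eps$ is a formal parameter. Where $A_\pm\ne0$, let
$e=\operatorname{sgn}A_\pm$ and define $s=\sum_{k\ge0}s_k^\pm\eps^k$ by
\begin{equation}\label{sdef}
4Vs^2-\eps\big(2sD_x^2s-(D_xs)^2\big)=4e,\qquad s_0^\pm=|A_\pm|^{-1/2}.
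\end{equation}
This determines each $s_k^\pm$ from its predecessors without any integration.

\begin{theorem}\label{C}
On any box, the following multipliers form a basis of the multipliers of \eqref{exc}.
\begin{enumerate}
\item[(a)] A basis of the six-dimensional family
\begin{equation}\label{w3}
\tau(t)u_t+\xi(x)u_x-\tfrac12(\tau'-\xi')u,\qquad \tau'''=4\alpha\tau',\quad \xi'''=4\beta\xi' .
\end{equation}
\item[(b)] For each sign such that $A_\pm$ has no zero in the box, the sequence
\begin{equation}\label{w4}
\La_k^\pm=u^{-1}D_x(u^2s_k^\pm),\qquad k=0,1,2,\dots,
\end{equation}
in which $\La_k^\pm$ has order $2k+3$.
\end{enumerate}
\end{theorem}

Each first-order multiplier above has the form $\tau u_t+\xi u_x+\zeta$. With $H'=g$, its
density is
\[
\Phi^t=\tau\big(\tfrac12u_t^2+\tfrac12c^2u_x^2-H\big)+(\xi u_x+\zeta)u_t+\tfrac14\tau''u^2 .
\]
Up to the factor $-e/2$, the conservation laws for \eqref{w4} are the coefficients of
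$\eps^k$ in
\begin{equation}\label{gen}
D_t\Big(\frac1{\kappa s}\Big)-D_x\Big(\frac1{u^2s}\Big)=0 .
\end{equation}
The first is $D_t|A_\pm|^{1/2}=\pm D_x(u^{-2}|A_\pm|^{1/2})$. They come from the Lax pair
\[
(1-\kappa^2)\psi_{xx}=V\psi,\qquad \psi_t=\kappa\,(u^{-2}\psi_x+u^{-3}u_x\psi),
\]
whose compatibility condition is \eqref{comp} below.

For $g=0$, it follows that the list in \cite{AB1} is complete at all orders for every
non-constant speed other than $c_0(u-u_0)^{-2}$. For that speed it contains all multipliers
that are smooth on the whole jet space, and \eqref{w4} supplies the remaining local ones.

To prepare for the proofs, put
\[
a=\frac{c'}{4c},\qquad \sigma=2a(R+S),\qquad \p_k=\frac{\p}{\p R_k},\qquad P_k=YR_k .
\]
Direct calculation gives
\begin{equation}\label{comm}
P_1=a(R^2-S^2)+g,\qquad XS=a(S^2-R^2)+g,\qquad (Y-\sigma)X=(X-\sigma)Y .
\end{equation}
Hence $P_{k+1}=(X-\sigma)P_k+\sigma R_{k+1}$, and $P_k$ depends only on $u,S,R_1,\dots,R_k$.
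In particular,
\begin{equation}\label{P2}
P_2=(4aR+2aS)R_2+(a'-2a^2)R(R^2-S^2)+(g'-2ag)R-4agS .
\end{equation}
The reflection $x\to-x$ interchanges $X,R_k,A_+$ with $Y,S_k,A_-$. So $XS_j$ does not involve
$R_2,R_3,\dots$, and $[\p_k,X]=\p_{k-1}$ for $k\ge2$. For $\mu_k=\p_kP_k$ and
$\nu_k=\p_{k-1}P_k$, the recursion now gives
\begin{equation}\label{munu}
\mu_k=k\sigma-2aS=k\sigma-Y\ln c^{1/2},\qquad
\nu_n=\nu_2+\sum_{k=2}^{n-1}(X-\sigma)\mu_k .
\end{equation}
Thus $\nu_n$ has order at most two. Since $\p_2\nu_2=4a$ and $\p_2X\mu_k=2ka$,
\begin{equation}\label{nu2}
\p_2\nu_n=(n^2-n+2)a .
\end{equation}
We repeatedly use the rule
\begin{equation}\label{rule}
\p_kYF=(Y+\mu_k)\p_kF\qquad\text{if $F$ does not involve $R_j$ for $j>k$.}
\end{equation}

Call $F$ an \emph{invariant of weight $\lambda$} if $YF=\lambda\sigma F$. An invariant does
not involve any $S_j$, as one sees by differentiating with respect to $S_{j+1}$ for the largest
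$j$ present. If it has order $k\ge2$, then $c^{-1/2}\p_kF$ has weight $\lambda-k$ by
\eqref{rule}. For equation \eqref{exc}, formula \eqref{P2} shows that
\[
W=u^{-1}(R_2+\beta u^{-3}-\alpha u)=2u^{-4}A_+
\]
is an invariant of weight $2$. The classification rests on the following converse.

\begin{lemma}\label{L}
Let $F\not\equiv0$ be an invariant of weight $-j$ on a box, where $j$ is a positive integer.
Then \eqref{weq} is exceptional, $W$ has no zero in the box, and $F$ is a constant multiple of
$|W|^{-j/2}$.
\end{lemma}

\begin{proof}
Steps 1--3 are local. In them $a\ne0$, domains are shrunk freely, and $F$ denotes an auxiliary
function.

\step{Step 1: two reductions}
Let $J$ be an invariant of weight $0$ and order $n\ge2$, with $\p_nJ\ne0$. Write one of its
level sets as $R_n+h=0$, with $h$ of order less than $n$. Then
\begin{equation}\label{h}
(Y-\mu_n)(R_n+h)=0 ,
\end{equation}
because the left side is independent of $R_n$ and vanishes on the level set.

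Next, whenever \eqref{h} holds with $n\ge3$, applying $\p_{n-1}$ gives
\begin{equation}\label{q}
(Y-\sigma)q=-\nu_n,\qquad q=\p_{n-1}h .
\end{equation}

\step{Step 2: a non-constant invariant on an open set makes \eqref{weq} exceptional on an open
subset}
Among non-constant invariants on connected open subsets, choose $F$ of least order $n$, and let
$\lambda$ be its weight. Then invariants of order less than $n$ are constant, and they vanish if
their weight is nonzero.

If $n\le1$, then
\[
F_t-cF_x+SF_u+\big(a(R^2-S^2)+g\big)F_R=2\lambda a(R+S)F .
\]
The coefficients of $S^2$, $R$, $S$ give in turn $F_R=0$, $\lambda F=0$, $F_u=0$. Now $F_t=cF_x$
and $c'\ne0$ make $F$ constant. So $n\ge2$, and we may assume $F\,\p_nF\ne0$.

We claim that \eqref{h} has a solution of order less than $n$, free of the $S_j$. If
$\lambda=0$, Step 1 applies. Otherwise replace $F$ by $|F|^{n/\lambda}$, so that $F$ has weight
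$n$ and $J=c^{-1/2}\p_nF$ has weight $0$. If $J$ is non-constant, it has order $n$ and Step 1
applies. If $J$ is constant, then $F=Jc^{1/2}(R_n+h)$, and this $h$ solves \eqref{h}.

Suppose $n\ge3$, so that \eqref{q} holds. If $q$ had order $k\ge3$, then $c^{-1/2}\p_kq$ would
be a nonzero invariant of weight $1-k$ and order less than $n$. So $q$ has order at most two.
By \eqref{nu2}, $y=\p_2q$ satisfies
\[
Yy+2aRy=-(n^2-n+2)a .
\]
Then $c^{-1}\p_2y$ has weight $-3$ and order less than $n$, so it vanishes and $y=y(t,x,u,R)$.
The coefficient of $S^2$ gives $y_R=0$, and the coefficient of $R$ then gives $y=0$. This
contradicts $a\ne0$.

Hence $n=2$. Insert \eqref{P2} into \eqref{h}. The coefficient of $S^2$ gives
$h=\chi(t,x,u)-(a'-2a^2)R^2/(2a)$. The coefficients of $R^3$, $R$, $S$ then give
\begin{equation}\label{ode}
a'=2a^2,\qquad \chi=\frac{g'-2ag}{4a},\qquad \chi'=2a\chi+4ag .
\end{equation}
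On an interval where $a\neq0$, the first equation says that $c=c_0(u-u_0)^{-2}$, and we normalize
to $a=-1/(2u)$. The other two give $(g+\chi)'=6a(g+\chi)$ and $(g-\chi)'=-2a(g-\chi)$. Therefore
$g=\alpha u+\beta u^{-3}$ and $\chi=\beta u^{-3}-\alpha u$.

\step{Step 3: for \eqref{exc}, invariants of weight $0$ are locally constant}
By continuity it suffices to work where $W\ne0$. Put $\rho=|W|^{1/2}$, so that $Y\rho=\sigma\rho$.
We prove more generally that
\begin{equation}\label{K}
YF=K\rho,\qquad K\in\mathbb R,
\end{equation}
has no non-constant local solution for any $K$. Suppose $F$ is one, of least order $n$ over all
$K$ and all domains. As before, $F$ does not involve the $S_j$.

Let $n\ge4$. The function $J=\rho^nc^{-1/2}\p_nF$ has weight $0$. If it is non-constant, it has
order $n$, and Step 1 gives \eqref{q}. If it is constant, then $F=J\rho^{-n}c^{1/2}(R_n+h)$, and
\eqref{h} holds with a right side of order at most two. That side is annihilated by $\p_{n-1}$,
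so we again obtain \eqref{q}. Now $\mu_k=Y\ln(\rho^kc^{-1/2})$, and $\nu_2=-2W$ by \eqref{P2}.
By \eqref{comm} and \eqref{munu},
\[
\tilde q=q+\sum_{k=2}^{n-1}X\ln(\rho^kc^{-1/2})\qquad\text{satisfies}\qquad
(Y-\sigma)\tilde q=2W .
\]
Thus $\tilde q/\rho$ solves \eqref{K} with $K=\pm2$. It is non-constant and has order less than
$n$, a contradiction.

Let $n\le3$. Regard $F$ as a function of $t,x,u$, $z=R/u$, $\rho$ and $\theta=X\ln\rho$, and use
$\sigma$ as a coordinate in place of $S$. From \eqref{comm} we find
$X\sigma=\frac12\sigma^2-W-2\alpha$ and
\[
Yu=-u(\sigma+z),\qquad Yz=\tfrac12\sigma^2+2\sigma z+z^2+g/u,\qquad
Y\theta=-\tfrac12\sigma^2+\sigma\theta-W-2\alpha .
\]
Splitting \eqref{K} in powers of $\sigma$ gives
\begin{gather*}
F_z-F_\theta=0,\qquad -uF_u+2zF_z+\rho F_\rho+\theta F_\theta=0,\\
F_t-cF_x-uzF_u+(z^2+g/u)F_z-(W+2\alpha)F_\theta=K\rho .
\end{gather*}
The commutator of the first two equations is $2F_z-F_\theta=0$, so $F_z=F_\theta=0$. The third
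equation now gives $F_u=0$, and the second gives $F_\rho=0$. Returning to the third, we get $K=0$
and $F_t=F_x=0$, a contradiction.

\step{Step 4: extension to the box}
Let $F$ be as in the lemma. Suppose first that $aF\equiv0$. Near a point where $F\ne0$ we then have
$a=0$, so the $P_k=X^{k-1}g$ do not contain $S$. The coefficient of $S$ in $YF=0$ gives $F_u=0$
there. Hence $(F^2)_u=0$ on the whole box, and $a=0$ on all of $I$. This is excluded.

So let $U$ be a component of the nonempty set $\{aF\ne0\}$. The function $F$ is not constant on
any open subset of $U$. By Step 2, equations \eqref{ode} hold on a dense subset of $U$, hence on
$U$. So \eqref{weq} is exceptional on the $u$ interval of $U$. By Step 3, $F^2W^j$ is a nonzero
constant on $U$.

At a limit point of $U$ in the box, the relation $2au=-1$ persists. Thus $a\ne0$ and $W$ is finite
there, so $F\ne0$ there. Hence $U$ is closed as well as open, and it is the whole box. The
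constancy of $F^2W^j\neq0$ gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
We first construct the multipliers \eqref{w4}, and then classify all multipliers.

\step{The two sequences}
In this part, subscripts $t,x$ denote total derivatives. Put $w=1/u$, so that $c=w^2$, and let
$\mathcal My=cy_x+2c_xy=w^{-2}(w^4y)_x$. We have
\[
\ell=-w_{xx}/w,\qquad m=u^2(u_t/u)_x=-w^{-2}(w_t/w)_x,\qquad m_t=u^2(u_{tt}/u)_x ,
\]
and \eqref{exc} reads $u_{tt}/u=w^4(\ell+\beta)+\alpha$. It follows that
\[
\ell_t=\mathcal Mm,\qquad m_t=\mathcal M(\ell+\beta),\qquad \mathcal M\ell=-\tfrac12c_{xxx} .
\]
Since $\eps=1-\kappa^2$, these combine to
\begin{equation}\label{comp}
V_t=\kappa\big(\mathcal MV-\tfrac12\eps c_{xxx}\big).
\end{equation}

The linearization of \eqref{sdef} with respect to $s$ is
\[
\mathcal Ny=8Vsy-2\eps(sy_{xx}-s_xy_x+s_{xx}y).
\]
It is injective on power series in $\eps$, because $A_\pm s_0^\pm\ne0$. The $t$ and $x$ derivatives
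of \eqref{sdef} give, respectively,
\[
\mathcal Ns_t=-4s^2V_t,\qquad
\mathcal N(cs_x-c_xs)=-4s^2\big(\mathcal MV-\tfrac12\eps c_{xxx}\big).
\]
By \eqref{comp}, $s_t=\kappa(cs_x-c_xs)$. This is the conservation law \eqref{gen}.

To find its multiplier, vary $v=u_t$ with $u$ fixed. Then $\delta V=\kappa u^2(\delta v/u)_x$ and
$\mathcal N\delta s=-4s^2\delta V$. Writing $\simeq$ for equality modulo total $x$ derivatives, we
have
\[
s^{-1}\mathcal Ny\simeq s^{-2}\big(8Vs^2-2\eps(2ss_{xx}-s_x^2)\big)y=8e\,y/s^2 .
\]
Hence $\delta(1/s)\simeq\frac12es\,\delta V$, and \eqref{gen} has multiplier
$-\frac12e\,u^{-1}(u^2s)_x$. So every $\La_k^\pm$ is a multiplier.

By induction from \eqref{sdef}, for $k\geq1$ the function $s_k^\pm$ equals
$(4A_\pm)^{-1}D_x^2s_{k-1}^\pm$ plus terms of order at most $2k+1$. Hence, up to terms of order at
most $2k+2$, $\La_k^\pm$ is $D_x^{2k+1}A_\pm$ times a nowhere zero function of order two. Since
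$A_+=\frac12u^4W$, the multiplier $\La_k^+$ has order $2k+3$ and involves $R_{2k+3}$ but not
$S_{2k+3}$. The reverse holds for $\La_k^-$. In particular, the multipliers in Theorem~\ref{C} are
linearly independent.

For the classification, rewrite \eqref{wsym} as
\begin{equation}\label{char}
YX\La-2aR(X-Y)\La=Z\La,\qquad Z=2a(R_2+S_2)+(\text{first-order terms}).
\end{equation}

\step{Case (i): order $n\ge2$}
Apply $\p_{n+1}$ to \eqref{char}. By \eqref{rule} and \eqref{munu},
\[
0=(Y+\mu_{n+1}-2aR)\p_n\La=(Y+n\sigma)\p_n\La .
\]
So $\p_n\La$ is an invariant of weight $-n$. The reflected statement holds for $\p\La/\p S_n$. At
least one of the two is nonzero, so Lemma~\ref{L} shows that the equation is exceptional. Up to
this point only the symmetry equation has been used.

If $\La$ is a multiplier, then $n=2k+3$ is odd. If $\p_n\La\not\equiv0$, the lemma shows that $A_+$
has no zero, and that $\p_n\La$ and $\p_n\La_k^+$ are both constant multiples of $|W|^{-n/2}$.
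Subtracting a multiple of $\La_k^+$ therefore removes $R_n$. In the same way, a multiple of
$\La_k^-$ removes $S_n$ if it occurs. By induction, only case (ii) remains.

\step{Case (ii): order at most one}
Applying $\p_2$ to \eqref{char}, and using the reflection, we get
\begin{equation}\label{first}
(Y+\sigma)\La_R=2a\La=(X+\sigma)\La_S .
\end{equation}
The coefficient of $S_2$ in the first equation gives $\La_{RS}=0$. Applying $\p_R\p_S$ to that
equation gives $a\La_{RRR}=0$ and $(c^{1/2}\La_{RR})_u=0$. Where $a\ne0$, applying $\p_R^2$ gives
$4a\La_{RR}=0$. So $\La_{RR}=0$ on the box, and likewise $\La_{SS}=0$. Thus
$\La=\tau u_t+\xi u_x+\zeta$ with coefficients depending on $t,x,u$, and \eqref{first} becomes
\[
Y\tau+c^{-1}Y\xi=4a\zeta=X\tau-c^{-1}X\xi .
\]
This gives $\tau_u=\xi_u=0$ and $\xi_t=c^2\tau_x$. As $c$ is non-constant, $\tau=\tau(t)$ and
$\xi=\xi(x)$. Put $\omega=\tau'-\xi'$. The remaining terms, and \eqref{wextra}, give
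\[
4a\zeta=\omega,\qquad 2\zeta_u=-\omega .
\]

If $\omega\not\equiv0$, then $a$ has no zero and $(1/a)'=-2$, so $c=c_0(u-u_0)^{-2}$. For every other
speed, $\omega=\zeta=0$, and $\La$ is a combination of $u_t$, $u_x$ and $tu_t+xu_x$. The first two
are always multipliers. Modulo divergences, $(tu_t+xu_x)G$ equals $2H(u)$, so the third is a
multiplier exactly when $g=0$.

Finally, let $c=u^{-2}$. Then $\zeta=-\frac12\omega u$ and $G=u_{tt}+w^2w_{xx}-g$. Integration by
parts shows that, modulo divergences, $\La G$ equals
\[
-\tfrac14\tau'''u^2+\tfrac14\xi'''u^{-2}+(\tau'+\xi')H+\tfrac12\omega ug .
\]
Hence $\La$ is a multiplier exactly when
\begin{equation}\label{last}
\tau'(3g+ug')+\xi'(g-ug')=\tau'''u+\xi'''u^{-3}.
\end{equation}
For $g=\alpha u+\beta u^{-3}$ this is the condition in \eqref{w3}, which completes
Theorem~\ref{C}.

If $\tau''\not\equiv0$, the $t$ derivative of \eqref{last} makes $3g+ug'$ a constant multiple of $u$.
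If $\xi''\not\equiv0$, the $x$ derivative makes $g-ug'$ a constant multiple of $u^{-3}$. Either
condition forces the equation to be exceptional. So for a non-exceptional equation $\tau'$ and
$\xi'$ are constant, $g\not\equiv0$, and \eqref{last} reads $\omega ug'=-(3\tau'+\xi')g$. Unless
$\tau'=\xi'=0$, this gives $g=\gamma u^p$ with $(\tau',\xi')$ proportional to $(p-1,p+3)$. That is
\eqref{w2}, and Theorem~\ref{B} follows.
\end{proof}

\end{document}
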